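\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\def\fn#1{\operatorname{#1}}

\title{Rationality Problems for Relation Modules of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^{ab}$ be the relation module of a finite group $G$ with respect to a free presentation of finite rank $\ge2$. Hoshi, Kang and Yamasaki studied the fields $K(R^{ab})^G$, where $\fn{Gal}(K/k)=G$, and $k(R^{ab})^G$ for the standard presentation of the dihedral group $D_n$. We prove that, for every finite group and every such presentation, $K(R^{ab})^G$ is $k$-rational as soon as it is stably $k$-rational. We also treat $k(R^{ab})^{D_n}$ for all $n$ and all fields $k$. If $4\nmid n$ or $\fn{char}k=2$, it is a rational extension of the field $k(D_n)$ of Noether's problem. In the other cases it is not stably rational. Over an algebraically closed field we solve the problem for all groups with a cyclic subgroup of index two.
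\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $1\to R\to F\xrightarrow{\varepsilon}G\to1$ be a presentation in which $F$ is free of finite rank $d\ge2$. Conjugation in $F$ makes the relation module $R^{ab}=R/[R,R]$ a faithful $G$-lattice of rank $|G|+h$, where
\[
h=(d-2)|G|+1 .
\]
This notation is kept throughout the paper. If $K/k$ is Galois with group $G$, then $K(R^{ab})^G$ is the function field of an algebraic torus over $k$. If $G$ acts trivially on $k$, then $k(R^{ab})^G$ is the center of a generic $G$-crossed product \cite{Sn,Da}. We write $k(G)=k(\Z[G])^G$ for the field of Noether's problem.

Let $D_n=\langle\sigma,\tau:\sigma^n=\tau^2=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle$. Our starting point is the following result.

\begin{theorem}[Hoshi, Kang and Yamasaki {\cite[Theorems 1.3 and 1.4]{HKY}}]\label{t1.1}
Consider the presentation of $D_n$ on the two generators $\sigma,\tau$. For odd $n\ge3$, the field $K(R^{ab})^{D_n}$ is $k$-rational and $k(R^{ab})^{D_n}\simeq k(D_n)(t)$. For even $n$, the field $K(R^{ab})^{D_n}$ is not stably $k$-rational, nor retract $k$-rational when $k$ is infinite.
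\end{theorem}

The same paper asks whether $k(R^{ab})^{D_n}$ is stably rational for even $n\ge4$. We first extend the statement on tori to all finite groups and all presentations.

\begin{theorem}\label{t1.2}
Let $G$ be any finite group and $K/k$ be a Galois extension with group $G$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $K(R^{ab})^G$ is $k$-rational.
\item[\rm(2)] $K(R^{ab})^G$ is stably $k$-rational.
\item[\rm(3)] $G$ is cyclic, or $G\simeq C_l\times(C_m\rtimes C_{2^e})$, where $l,m$ are coprime odd integers, $m\ge3$, $e\ge1$, and a generator of $C_{2^e}$ inverts $C_m$.
\item[\rm(4)] There is a $G$-equivariant $k$-isomorphism $k(R^{ab})\simeq k(\Z[G])(t_1,\dots,t_h)$, where $G$ fixes the $t_i$.
\end{enumerate}
For infinite $k$, the field $K(R^{ab})^G$ is retract $k$-rational if and only if all Sylow subgroups of $G$ are cyclic.
\end{theorem}

Next we remove the parity assumption from the statement on $k(R^{ab})^{D_n}$. For $4\mid n$ the answer depends on the characteristic.

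\begin{theorem}\label{t1.3}
Let $k$ be any field and $n=2^em\ge2$ with $m$ odd.
\begin{enumerate}
\item[\rm(1)] If $4\nmid n$ or $\fn{char}k=2$, then $k(R^{ab})^{D_n}\simeq k(D_n)(t_1,\dots,t_h)$. This field is isomorphic to a rational extension of $k(D_m)$, where $D_1=C_2$.
\item[\rm(2)] If $4\mid n$ and $\fn{char}k\ne2$, then $k(R^{ab})^{D_n}$ is not stably $k$-rational, nor retract $k$-rational when $k$ is infinite.
\end{enumerate}
\end{theorem}

For instance, $k(R^{ab})^{D_6}$ is rational over every field, and $\mathbb F_2(R^{ab})^{D_{2^e}}$ is rational for every $e$. Theorem \ref{t1.3} comes from a more general result, which includes the quaternion and semidihedral groups.

\begin{theorem}\label{t1.4}
Let $G$ be a finite group with a cyclic subgroup of index two, $S$ a Sylow $2$-subgroup of $G$, and $k$ a field.
\begin{enumerate}
\item[\rm(1)] Suppose that $\fn{char}k=2$, or that $S$ is cyclic, or that $S$ is abelian and $k$ contains a root of unity of order $|S|/2$. Then $k(R^{ab})^G\simeq k(G)(t_1,\dots,t_h)$.
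\item[\rm(2)] Suppose that $\fn{char}k\ne2$ and $S$ is not abelian. Then $k(R^{ab})^G$ is not stably $k$-rational, nor retract $k$-rational when $k$ is infinite.
\item[\rm(3)] For algebraically closed $k$, the field $k(R^{ab})^G$ is $k$-rational if and only if $\fn{char}k=2$ or $S$ is abelian.
\end{enumerate}
\end{theorem}

Finally we let $D_n$ act on the field of constants through an arbitrary quotient. For odd $n$ this situation is treated in \cite[Theorem 5.4]{HKY}.

\begin{theorem}\label{t1.5}
Let $\fn{char}k\ne2$ and $n=2^em$ with $e\ge1$ and $m$ odd. Let $k'/k$ be a Galois extension with a surjection $D_n\to\fn{Gal}(k'/k)$. Consider the condition
\begin{enumerate}
\item[$(*)$] $4\nmid[k':k]$, and $k'$ contains a primitive $2^e$-th root of unity $\zeta$ with $\sigma(\zeta)=\zeta$ and $\tau(\zeta)=\zeta^{-1}$.
\end{enumerate}
If $(*)$ fails, then $k'(R^{ab})^{D_n}$ is not stably $k$-rational, nor retract $k$-rational when $k$ is infinite. If $(*)$ holds, $\fn{char}k\nmid m$ and $\zeta_m+\zeta_m^{-1}\in k$, then $k'(R^{ab})^{D_n}$ is $k$-rational.
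\end{theorem}

Thus $\mathbb C(R^{ab})^{D_n}$ is rational over $\mathbb R$ for every even $n$ if $\sigma$ acts trivially on $\mathbb C$ and $\tau$ acts by complex conjugation.

Several parts of these theorems have antecedents. The groups in Theorem \ref{t1.2}(3) are those of Endo and Miyata \cite{EM}. The equivalence of (2) and (3), and the criterion for retract rationality, follow from their work by the argument used in \cite{HKY}. What we add is that (3) implies (1) and (4).

Snider \cite{Sn} proved that $k(R^{ab})^{D_2}$ is rational. David \cite{Da} worked in characteristic zero with enough roots of unity. He proved the stable rationality of $k(R^{ab})^G$ for $G=C_m\rtimes C_{2l}$, with $\gcd\{m,2l\}=1$ and the inversion action, and for $G=C_2\times C_{2m}$ with $m$ odd. He also gave a stable product formula for direct products of groups of coprime orders. Our Theorem \ref{t3.2} is an analogue of that formula which needs no extra variables. Its proof uses a theorem of Klyachko.

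The negative assertions come from a Brauer class studied by Saltman \cite{Sa2,Sa3} and Barge \cite{Ba}; see also \cite{HKY2}. In characteristic zero, Theorems \ref{t1.3}(2) and \ref{t1.4}(2) follow from Saltman's formula \cite[Theorem 12]{Sa3}, and we claim no novelty for them. The main new step of this paper is the rationality theorem for $2$-groups, Theorem \ref{t5.2}. In characteristic two it rests on the fact that a certain unipotent group becomes split after division by a finite subgroup.

Section 2 collects known results. In Section 3 we define a family of lattices and prove the product formula. Section 4 relates these lattices to $R^{ab}$ and proves Theorem \ref{t1.2}. Section 5 deals with $2$-groups, and the remaining theorems are proved in Section 6.

\medskip
Terminology and notations. $C_n$ is the cyclic group of order $n$ and $\zeta_n$ is a primitive $n$-th root of unity. $I_G$ is the augmentation ideal of $\Z[G]$, and $M^0$ is the dual of a lattice $M$. Weil restriction is denoted by $\fn{Res}$. The notions of stable and retract rationality, and the flabby class $[M]^{fl}$, are as in \cite[Section 2]{HKY}.

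\section{Preliminaries of $G$-lattices and $G$-fields}

\begin{defn}
A $G$-field is a field $\Omega\supset k$ on which $G$ acts by $k$-automorphisms, not necessarily faithfully. If $M$ is a $G$-lattice, $\Omega(M)$ is the quotient field of the group ring $\Omega[M]$. If $W$ is a $k[G]$-module of finite dimension, $\Omega(W)$ is the quotient field of $\Omega\otimes_k\fn{Sym}W$. We write $\Omega\langle j\rangle$ for $\Omega(t_1,\dots,t_j)$, where the $t_i$ are variables fixed by $G$. The symbol $\simeq_G$ denotes a $G$-equivariant $k$-isomorphism.
\end{defn}

\begin{theorem}\label{t2.2}
Let $\Omega$ be a $G$-field. Suppose that the action extends to the rational function field $\Omega(x_1,\dots,x_j)$, and that every $g(x_i)$ is a polynomial of degree one over $\Omega$.
\begin{enumerate}
\item[\rm(1)] {\rm(No-Name Lemma, \cite[Theorem 2.1]{CHK})} If $G$ is faithful on $\Omega$, then $\Omega(x_1,\dots,x_j)=\Omega\langle j\rangle$.
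\item[\rm(2)] {\rm(\cite[Theorem 3.1]{AHK})} If $j=1$, then $\Omega(x_1)^G$ is rational over $\Omega^G$. By induction, $\Omega(W)^G$ is rational over $\Omega^G$ if all composition factors of the $k[G]$-module $W$ have dimension one.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l2.3}
Let $0\to M_0\to M\to M_1\to0$ be an exact sequence of $G$-lattices.
\begin{enumerate}
\item[\rm(1)] If $M_0$ is faithful and $M_1$ is a permutation lattice of rank $j$, then $k(M)\simeq_Gk(M_0)\langle j\rangle$.
\item[\rm(2)] If the inclusion $M_0\to k(M_0)^\times$ extends to a $G$-homomorphism $\phi:M\to k(M_0)^\times$, then $k(M)\simeq_Gk(M_0\oplus M_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift a permuted basis of $M_1$ to $M$ and use Theorem \ref{t2.2}(1). For (2), the map $x\mapsto x/\phi(x)$ induces a $G$-homomorphism $M_1\to k(M)^\times$. It sends a basis of $M_1$ to a set of algebraically independent generators of $k(M)$ over $k(M_0)$.
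\end{proof}

\begin{theorem}\label{t2.4}
Let $K/k$ be Galois with group $G$, and let $M$ be a $G$-lattice.
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Section 4.7]{Vo}, \cite[Theorem 3.14]{Sa1})} $K(M)^G$ is stably $k$-rational if and only if $[M]^{fl}=0$. For infinite $k$, it is retract $k$-rational if and only if $[M]^{fl}$ is invertible.
\item[\rm(2)] {\rm(\cite[Theorems 1.5 and 2.3]{EM})} $[I_G^0]^{fl}=0$ if and only if $G$ satisfies Theorem {\rm\ref{t1.2}(3)}. The class $[I_G^0]^{fl}$ is invertible if and only if all Sylow subgroups of $G$ are cyclic.
\end{enumerate}
\end{theorem}

\begin{theorem}[Klyachko; see {\cite[Theorem 2.1]{FG}}]\label{t2.5}
Let $A_1,A_2$ be \'etale algebras of coprime dimensions over an infinite field $E$. The quotient of $\fn{Res}_{A_1\otimes A_2/E}\Gm$ by the image of $\fn{Res}_{A_1/E}\Gm\times\fn{Res}_{A_2/E}\Gm$ is $E$-rational.
\end{theorem}

A smooth connected unipotent group is \emph{split} if it is an iterated extension of copies of $\Ga$. A group which is split over a finite separable extension is already split over the ground field \cite[Theorem B.3.4]{CGP}. A torsor under a split unipotent group over a field is trivial, and so it is an affine space.

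Let $\fn{Br}_u(\Lambda/k)$ be the group of classes in $\fn{Br}(\Lambda)$ which come from $\fn{Br}(\mathcal O_v)$ for every discrete valuation $v$ of $\Lambda$ trivial on $k$. If $\Lambda$ is stably or retract $k$-rational, then $\fn{Br}_u(\Lambda/k)=\fn{Br}(k)$ \cite[Proposition 2.2]{Sa2}.

\section{Some $G$-lattices}

In this section $G$ has a cyclic subgroup $C=\langle\sigma\rangle$ of order $n$ and index two. Put $P=\Z[G/C]$, which is a commutative ring, and $\nu=\sum_{g\in C}g$.

\begin{defn}\label{d3.1}
For $\lambda\in P$, let $L_\lambda(G)$ be the $\Z[G]$-module with generators $a,b$ and relations
\[
\sigma a=a,\qquad \nu b=\lambda a .
\]
\end{defn}

Put $J=\Z[C]/(\nu)$. There is an exact sequence
\[
0\to P a\to L_\lambda(G)\to\fn{Ind}_C^GJ\to0,
\]
with $Pa\simeq P$. Hence $L_\lambda(G)$ is a lattice which is rationally isomorphic to $\Z[G]$. In particular it is faithful. Replacing $b$ by $b+\mu a$ changes $\lambda$ into $\lambda+n\mu$, so only $\lambda$ modulo $n$ matters. Note that $L_1(G)=\Z[G]$.

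\begin{theorem}\label{t3.2}
Let $C=N_1\times N_2$, where $n_i=|N_i|>1$. Put $G_1=G/N_2$ and $G_2=G/N_1$. For every field $k$ and every $\lambda\in P$,
\[
k(L_\lambda(G))\simeq_Gk\bigl(L_\lambda(G_1)\oplus L_\lambda(G_2)\bigr)\langle j\rangle,\qquad j=2(n_1-1)(n_2-1)-2\ge2 .
\]
\end{theorem}

\begin{proof}
Since $C$ is cyclic, we can choose integers $c_1,c_2$ with $c_1n_2+c_2n_1=1$. Put $\nu_i=\sum_{g\in N_i}g$. Let $L'$ be the module with generators $a,b_1,b_2$, fixed by $C,N_2,N_1$ respectively, and with the further relations $\nu_ib_i=c_i\lambda a$ for $i=1,2$.

\medskip
Step 1. We show that $L_\lambda(G_1)\oplus L_\lambda(G_2)\simeq L'\oplus P$.

Let $a_i,\beta_i$ be the generators of $L_\lambda(G_i)$, so that $\nu_i\beta_i=\lambda a_i$. Define
\[
a=n_2a_1+n_1a_2,\quad a'=-c_2a_1+c_1a_2,\quad b_1=\beta_1+\lambda a',\quad b_2=\beta_2-\lambda a'.
\]
This change of generators is invertible. We have $c_1a=a_1+n_1a'$ and $c_2a=a_2-n_2a'$. So the relations become $\nu_ib_i=c_i\lambda a$, and the direct sum is $L'\oplus Pa'$. In particular $L'$ is a lattice. It is faithful, because $P$ is a sublattice of $L'$ and $N_1\cap N_2=1$.

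\medskip
Step 2. In $L'$ we have $\nu(b_1+b_2)=\lambda a$. Hence $a\mapsto a$, $b\mapsto b_1+b_2$ defines a homomorphism $L_\lambda(G)\to L'$. It is the identity on $Pa$. Modulo $Pa$ it is induced from the natural map of $C$-modules
\[
J=\Z[x]/(p_n)\to J_1\oplus J_2=\Z[x]/(p_{n_1})\oplus\Z[x]/(p_{n_2}),
\]
where $x=\sigma$ and $p_i=(x^i-1)/(x-1)$. The Euclidean algorithm shows that $p_{n_1}$ and $p_{n_2}$ generate the unit ideal of $\Z[x]$. So this map is onto, with kernel $\Gamma_0\simeq\Z[x]/(p_n/p_{n_1}p_{n_2})$. With $\Gamma=\fn{Ind}_C^G\Gamma_0$, we obtain an exact sequence
\[
0\to\Gamma\to L_\lambda(G)\to L'\to0 .
\]
A faithful character of $C$ occurs in $\Gamma_0\otimes\mathbb C$. Therefore $G$ acts faithfully on $\Omega=k(\Gamma)$.

\medskip
Step 3. We show that $k(L_\lambda(G))\simeq_Gk(\Gamma\oplus L')$.

By Lemma \ref{l2.3}(2), it suffices to extend $\Gamma\to\Omega^\times$ to $\fn{Ind}_C^GJ$. Equivalently, we must extend the $C$-homomorphism $\Gamma_0\to\Omega^\times$ to $J$. The obstruction has components $o_i\in\fn{Ext}^1_C(J_i,\Omega^\times)$ for $i=1,2$.

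The map $J_1\to J$, $1\mapsto\nu_2$, lifts $(n_2,0):J_1\to J_1\oplus J_2$. Hence $n_2o_1=0$. On the other hand, the sequence $0\to\Z\to\Z[C/N_2]\to J_1\to0$ and Hilbert's Theorem 90 identify $\fn{Ext}^1_C(J_1,\Omega^\times)$ with the quotient of $(\Omega^C)^\times$ by the norms from $\Omega^{N_2}$. This group is killed by $n_1$. So $o_1=0$, and $o_2=0$ by symmetry.

\medskip
Step 4. Put $K=k(L')$. The lattices $\Gamma_0$ and $I_{N_1}\otimes I_{N_2}$ are cyclic $\Z[C]$-modules with the same rational character, so they are isomorphic. The second one is the character lattice of the torus in Theorem \ref{t2.5} for $E=K^C$, $A_1=K^{N_2}$ and $A_2=K^{N_1}$. That torus is rational over $K^C$. Its Weil restriction to $K^G$ is then rational, and has function field $K(\Gamma)^G$.

Since $\Gamma$ has rank $j+2$, we get $K(\Gamma)=K\langle j+2\rangle$. By Lemma \ref{l2.3}(1), this field is $G$-isomorphic to $k(L'\oplus P)\langle j\rangle$. Now apply Steps 1 and 3.
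\end{proof}

\section{The relation modules}

For any basis $s_1,\dots,s_d$ of $F$ there is an exact sequence
\begin{equation}\label{e1}
0\to R^{ab}\to\Z[G]^{d}\to I_G\to0,
\end{equation}
in which the $i$-th basis vector maps to $\varepsilon(s_i)-1$ (see \cite[Lemma 4.2]{HKY}). If $G$ is cyclic, Nielsen transformations give a basis with $\varepsilon(s_i)=1$ for $i\ge2$. Hence
\begin{equation}\label{e2}
R^{ab}\simeq\Z\oplus\Z[G]^{d-1}\qquad(G\text{ cyclic}).
\end{equation}

Now let $C$ be a cyclic subgroup of order $n$ and index two in $G$. An element $\tau\notin C$ acts on $C$ by $g\mapsto g^r$, where $r$ is well defined modulo $n$ and $r^2\equiv1\pmod n$. We put
\[
L(G)=L_{\tau-r}(G).
\]
This lattice depends only on $G$ and $C$.

\begin{lemma}\label{l4.1}
For every presentation of $G$ and every field $k$, we have $k(R^{ab})\simeq_Gk(L(G))\langle h\rangle$.
\end{lemma}

\begin{proof}
Step 1. After renumbering, $\tau=\varepsilon(s_2)\notin C$. Multiplying the other generators by $s_2$ if necessary, we may assume that they map into $C$. By the Euclidean algorithm in $C$, we may assume that $\varepsilon(s_i)=1$ for $i\ge3$.

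Put $c=\varepsilon(s_1)$. Then $C=\langle c,\tau^2\rangle$. For each prime $p\mid n$, at most one class of $i$ modulo $p$ makes $c\tau^{2i}$ a $p$-th power in $C$. So some $\sigma=c\tau^{2i}$ generates $C$, and we replace $s_1$ by $s_1s_2^{2i}$. By \eqref{e1}, $R^{ab}\simeq M\oplus\Z[G]^{d-2}$, where
\[
M=\{(x,y)\in\Z[G]^2:x(\sigma-1)+y(\tau-1)=0\}.
\]

Step 2. Take $r>0$. The elements
\[
a=(\nu,0),\qquad b=(\tau-1-\sigma-\dots-\sigma^{r-1},\ 1-\sigma^r)
\]
lie in $M$. They satisfy $\sigma a=a$ and $\nu b=(\tau-r)a$.

Let $\pi:M\to P$ send $(x,y)$ to the class of $y$. If $\pi(x,y)=0$, then $y\in\Z[G](1-\sigma^r)$. Subtracting a multiple of $b$, we obtain an element $(x',0)$ with $x'(\sigma-1)=0$, which is a multiple of $a$. Thus $\fn{Ker}\pi$ is generated by $a$ and $b$, and it is a quotient of $L(G)$.

The image of $\pi$ is killed by $\tau-1$, so it lies in $\Z(1+\tau)$. As $M$ has rank $2n+1$ and $L(G)$ has rank $2n$, we get an exact sequence $0\to L(G)\to M\to\Z\to0$. Apply Lemma \ref{l2.3}(1).
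\end{proof}

\begin{prop}\label{p4.2}
Let $G$ be a group of even order as in Theorem {\rm\ref{t1.2}(3)}. Then $k(L(G))\langle1\rangle\simeq_Gk(\Z[G])\langle1\rangle$ for every field $k$.
\end{prop}

\begin{proof}
The group $G$ has a unique subgroup $C$ of index two, and $C$ is cyclic. By Lemma \ref{l4.1}, the left-hand side is $k(R^{ab})$ for any presentation with $d=2$.

\medskip
{\it Case 1.} $G$ is cyclic. Use \eqref{e2}.

\medskip
{\it Case 2.} $G=D_m$ with $m$ odd. We follow \cite{HKY}. Put $M_+=\Z[G/\langle\tau\rangle]$. By \cite[Theorems 3.4 and 4.8]{HKY}, there is a lattice $\widetilde M_+$ with $R^{ab}\simeq M_+\oplus\widetilde M_+$ and $\widetilde M_+\oplus\Z\simeq P\oplus M_+$. Both $M_+$ and $\widetilde M_+$ are faithful. Lemma \ref{l2.3}(1) gives
\[
k(R^{ab})\simeq_Gk(\widetilde M_+)\langle m\rangle\simeq_Gk(P\oplus M_+)\langle m-1\rangle\simeq_Gk(M_+)\langle m+1\rangle .
\]
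Since $k\otimes M_+$ is a faithful submodule of $k[G]$, Theorem \ref{t2.2}(1) gives $k(\Z[G])\simeq_Gk(M_+)\langle m\rangle$.

\medskip
{\it Case 3.} In the remaining cases $C=N_1\times N_2$, with $N_1=C_m$ and $N_2=C_l\times C_{2^{e-1}}\ne1$. Then $G_1=D_m$ and $G_2$ is cyclic. Apply Theorem \ref{t3.2} with $\lambda=\tau-r$ and with $\lambda=1$. Since $j\ge2$, one variable is available for each of Cases 1 and 2. Therefore
\[
k(L(G))\simeq_Gk(L(G_1)\oplus L(G_2))\langle j\rangle\simeq_Gk(\Z[G_1]\oplus\Z[G_2])\langle j\rangle\simeq_Gk(\Z[G]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
The implication (3)$\Rightarrow$(4) holds over every field $k$. For cyclic groups it follows from \eqref{e2} and Lemma \ref{l2.3}(1). For the other groups it follows from Lemma \ref{l4.1} and Proposition \ref{p4.2}.

If (4) holds, tensoring with $K$ gives $K(R^{ab})\simeq_GK(\Z[G])\langle h\rangle$. This field is $K\langle|G|+h\rangle$ by Theorem \ref{t2.2}(1), so (1) holds. Clearly (1) implies (2).

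By \eqref{e1}, $H^1(H,R^{ab})\simeq\widehat H^{-1}(H,\Z)=0$ for all subgroups $H$. So every extension of an invertible lattice by $R^{ab}$ splits. Consequently $[R^{ab}]^{fl}$ is zero (resp.\ invertible) exactly when $R^{ab}$ is stably permutation (resp.\ invertible). The dual of \eqref{e1} is a flabby resolution of $I_G^0$ with cokernel $(R^{ab})^0$. Hence $[R^{ab}]^{fl}$ is zero (resp.\ invertible) exactly when $[I_G^0]^{fl}$ is so. Theorem \ref{t2.4} now gives (2)$\Rightarrow$(3) and the last assertion.
\end{proof}

\section{The case of $2$-groups}

\begin{lemma}\label{l5.1}
Let $E$ be a field of characteristic two, $n=2^e$, and $B=E(\theta)$ with $\theta^n=t\in E\setminus E^2$. Let $V=(\fn{Res}_{B/E}\Gm)/\Gm$. Then $\theta\in V(E)$ has order $n$, and $V/\langle\theta\rangle$ is a split unipotent group.
\end{lemma}

\begin{proof}
The first assertion is clear, because $[B:E]=n$. For $0\le i\le e$ put
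\[
\theta_i=\theta^{n/2^i},\qquad B_i=E(\theta_i),\qquad V_i=(\fn{Res}_{B_i/E}\Gm)/\Gm .
\]
Thus $V_0=1$ and $V_e=V$. For $i\ge1$ we have $B_i=B_{i-1}\oplus B_{i-1}\theta_i$. Define
\[
\psi:V_i\to\fn{Res}_{B_{i-1}/E}\Ga,\qquad z=x+y\theta_i\mapsto\frac{xy}{x^2+y^2\theta_{i-1}} .
\]
Let $\partial$ be the $B_{i-1}$-derivation of $B_i$ with $\partial\theta_i=1$. Then $\psi(z)$ is the first coordinate of $\partial z/z$ in the basis $1,\theta_i$. So $\psi$ is a homomorphism.

The differential of $\psi$ at the identity is $(\dot x,\dot y)\mapsto\dot y$. Hence $\psi$ is smooth and surjective. Its kernel is smooth, and is thus determined by its points over a separable closure $E_s$. Since $B_{i-1}\otimes_EE_s$ is a field, these points are those with $x=0$ or $y=0$. So $\fn{Ker}\psi=V_{i-1}\cdot\langle\theta_i\rangle$.

Also $V_{i-1}\cap\langle\theta_i\rangle=\langle\theta_{i-1}\rangle$. We obtain an exact sequence
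\[
1\to V_{i-1}/\langle\theta_{i-1}\rangle\to V_i/\langle\theta_i\rangle\to\Ga^{2^{i-1}}\to1,
\]
and the lemma follows by induction on $i$.
\end{proof}

\begin{theorem}\label{t5.2}
Let $G$ be a $2$-group with a cyclic subgroup $C=\langle\sigma\rangle$ of order $n$ and index two. Choose $\tau\notin C$, and write $\tau\sigma\tau^{-1}=\sigma^r$ and $\tau^2=\sigma^s$. Let $k'$ be a $G$-field with $k'^{\,G}=k$ on which $C$ acts trivially. Assume one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\fn{char}k=2$;
\item[\rm(b)] $\fn{char}k\ne2$, $s=0$, and $k'$ contains a primitive $n$-th root of unity $\zeta$ with $\tau(\zeta)=\zeta^r$.
\end{enumerate}
Then $k'(L(G))^G$ is $k$-rational.
\end{theorem}

\begin{proof}
Put $\Omega=k'(L(G))$. Let $u,\bar u,y_i\in\Omega$ be the monomials corresponding to $a,\tau a,\sigma^ib$, where $i$ is taken modulo $n$. Put
\[
E=k'(u,\bar u),\qquad E_0=E^G,\qquad t=\bar uu^{-r}.
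\]
Then $y_1\cdots y_n=t$. The $2n-2$ elements $y_i,\tau(y_i)$ with $1\le i\le n-1$ are algebraically independent over $E$ and generate $\Omega$. The group $C$ fixes $E$, and $[E:E_0]=2$. By Theorem \ref{t2.2}(2), $E_0$ is $k$-rational. We shall prove that $\Omega^G$ is rational over $E_0$.

\medskip
Step 1. We construct an algebraic group $V$ over $E_0$.

Let $B=E(\theta)$ with $\theta^n=t$. As $E=k'(u,t)$, this is a field of degree $n$ over $E$. Put $q=(1-r^2)/n$. Since $(\theta^{-r}u^q)^n=u\bar u^{-r}=\tau(t)$, the automorphism $\tau$ of $E$ extends to an automorphism $\alpha$ of $B$ with
\[
\alpha(\theta)=\theta^{-r}u^q .
\]
We have $\alpha^2(\theta)=\theta^{r^2}t^q=\theta$. So $\alpha$ is an involution, and $B=B^\alpha\otimes_{E_0}E$. Define
\[
V=(\fn{Res}_{B^\alpha/E_0}\Gm)/\Gm .
\]
This commutative $E_0$-group is an open subset of the projective space $\mathbb P(B^\alpha)$ of dimension $n-1$. The group $G$ acts on
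\[
V(\Omega)=(B\otimes_E\Omega)^\times/\Omega^\times ,
\]
with $\sigma$ acting as $1\otimes\sigma$ and $\tau$ as $\alpha\otimes\tau$. The point $\theta\in V(E)$ has order $n$, and $\tau(\theta)=\theta^{-r}$ in $V(E)$.

\medskip
Step 2. We identify $\Omega$ with the function field of $V\times V$ over $E$. Define
\[
f=\sum_{i=0}^{n-1}\frac{\theta^i}{y_1\cdots y_i}\in B\otimes_E\Omega,\qquad f'=\tau(f).
\]
The coordinates of $f$ in the basis $(\theta^i)$ generate $E(y_1,\dots,y_{n-1})$. Those of $f'$ in the basis $(\alpha(\theta)^i)$ generate the conjugate field. So $(f,f')$ is a generic point of $V\times V$ over $E$, and $\Omega=E(f,f')$.

From $\theta^n=y_1\cdots y_n$ we get $\sigma(f)=y_1\theta^{-1}f$. Using $\sigma\tau=\tau\sigma^r$ and $r^2\equiv1\pmod n$, we find the following identities in $V(\Omega)$:
\begin{equation}\label{e3}
\sigma(f)=\theta^{-1}f,\qquad\sigma(f')=\theta f',\qquad\tau(f)=f',\qquad\tau(f')=\theta^{-s}f .
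\end{equation}

Step 3. Assume (a). Since $\tau$ commutes with $\sigma^s$, the number $l=s(1-r)/n$ is an integer. In $B$ we have
\[
\theta^s\alpha(\theta^s)=t^lu^{l(1+r)}=(u\bar u)^l .
\]
By Hilbert's Theorem 90, $\theta^su^{-l}=\alpha(c)/c$ for some $c\in B^\times$. By \eqref{e3}, the point $w=cff'\in V(\Omega)$ is fixed by $G$. The pair $(w,f)$ is again generic over $E$. Thus $E_1=E_0(w)$ is a subfield of $\Omega^G$ which is rational over $E_0$. With $E'=EE_1$, we have $\Omega=E'(f)$.

The subgroup $\langle\theta\rangle$ is defined over $E_0$. Put $\overline V=V/\langle\theta\rangle$, and let $\bar f$ be the image of $f$ in $\overline V(\Omega)$. The automorphism $\sigma$ acts on $E'(f)$ as the translation by $\theta^{-1}$. Hence $\Omega^C=E'(\bar f)$, which is the function field of $\overline V$ over $E'$.

The point $z=\bar f\cdot\tau(\bar f)$ is the image of $w/c$. So it lies in $\overline V(E')$, and being fixed by $\tau$, it lies in $\overline V(E_1)$. Let $X$ be the fibre over $z$ of the norm homomorphism
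\[
\fn{Res}_{E'/E_1}(\overline V_{E'})\to\overline V_{E_1},
\]
and let $U$ be the kernel of this homomorphism. Over $E'$ the norm is the multiplication $\overline V\times\overline V\to\overline V$. So the first projection identifies both $X_{E'}$ and $U_{E'}$ with $\overline V_{E'}$.

Since $\Omega^C=E'\otimes_{E_1}\Omega^G$, we may view $\bar f$ as a point of $X(\Omega^G)$. Over $E'$ it is a generic point with field $\Omega^C$. Therefore $\Omega^G=E_1(X)$.

By Lemma \ref{l5.1}, $U$ is split unipotent over the separable extension $E'$, and hence over $E_1$. As $X$ is a $U$-torsor, it is an affine space over $E_1$. So $\Omega^G$ is rational over $E_0$.

\medskip
Step 4. Assume (b). Now $B/E$ is cyclic, with a generator $\gamma:\theta\mapsto\zeta\theta$. We have $\alpha\gamma\alpha(\theta)=\zeta^{-r^2}\theta=\zeta^{-1}\theta$. Thus $\alpha\gamma\alpha=\gamma^{-1}$, and $\gamma\alpha$ is a second involution of $B$ extending $\tau$.

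Let $\gamma$ act on $V(\Omega)$ as $\gamma\otimes1$. It commutes with $\sigma$ and fixes the point $\theta$, and $\tau\gamma=\gamma^{-1}\tau$. Define
\[
w=ff',\qquad w'=\gamma(f)f' .
\]
By \eqref{e3}, $\sigma$ fixes $w$ and $w'$. Moreover $\tau(w)=w$ and $\gamma\tau(w')=w'$.

The torus $V_E$ has character lattice $I_{\langle\gamma\rangle}$, on which $\gamma-1$ has determinant $\pm n$. So $x\mapsto\gamma(x)/x$ is an isogeny of degree $n$. Since $w'/w=\gamma(f)/f$, we get $[\Omega:E(w,w')]=n$. Hence $\Omega^C=E(w,w')$.

Write $w$ in an $E$-basis of $B$ fixed by $\alpha$, and $w'$ in an $E$-basis of $B$ fixed by $\gamma\alpha$. The resulting $2n-2$ inhomogeneous coordinates are fixed by $\tau$, and they generate $\Omega^C$ over $E$. So $\Omega^G$ is rational over $E_0$.
\end{proof}

\section{Rationality problems}

We begin with the obstruction. The Brauer class used below is Saltman's. We repeat the computation of its residues in order to keep track of the action on the constants.

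\begin{lemma}\label{l6.1}
Let $G$ be a finite group of even order, and let $\fn{char}k\ne2$. Let $k'/k$ be Galois with $\fn{Gal}(k'/k)=G/H$. Suppose that $k'(R^{ab})^G$ is stably or retract $k$-rational. Then a Sylow $2$-subgroup $S$ of $G$ has a cyclic normal subgroup $I$ such that:
\begin{enumerate}
\item[\rm(i)] $I\subset H$ and $S/I$ is cyclic;
\item[\rm(ii)] there is an $S$-equivariant embedding $I\to\kappa^\times$ for some $S$-field $\kappa\supset k$, where $S$ acts on $I$ by conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega=k'(R^{ab})$ and $\Lambda=\Omega^G$. Let $2^j$ be the largest power of $2$ dividing $|G|$. By \eqref{e1}, $H^2(G,R^{ab})\simeq\Z/|G|\Z$. Choose an element of order $2^j$ in this group. Let $A$ be its image in $H^2(G,\Omega^\times)\subset\fn{Br}(\Lambda)$, and put $\beta=2^{j-1}A$.

\medskip
Step 1. The class $\beta$ does not come from $\fn{Br}(k)$.

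The ring $k'[R^{ab}]$ is factorial, with unit group $k'^\times\times R^{ab}$. The quotient of $\Omega^\times$ by the units is a permutation module, and so it has trivial $H^1$. Thus
\[
H^2(G,k'^\times)\oplus H^2(G,R^{ab})\to H^2(G,\Omega^\times)
\]
is injective. A class of $\fn{Br}(k)$ mapping to $\beta$ would be split by $\Omega$, and hence by $k'$. Then $\beta$ would lie in the image of the first summand. This is impossible, since $\beta$ is the image of a nonzero element of the second.

\medskip
Step 2. By the hypothesis and Step 1, $\beta\notin\fn{Br}_u(\Lambda/k)$. So $\beta$ has nonzero residue at some discrete valuation $v$ of $\Lambda$ trivial on $k$. Extend $v$ to a valuation $w$ of $\Omega$. Let $S$ be a Sylow $2$-subgroup of the decomposition group of $w$, and let $v'$ be the restriction of $w$ to $\Omega^S$.

Under a field extension, a residue is restricted to the new residue field and multiplied by the ramification index. The ramification index and the residue degree of $v'/v$ are odd. So $\beta$ has nonzero residue at $v'$. As $|S|$ kills the restriction of $A$ to $\Omega^S$, we must have $|S|=2^j$.

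Let $\kappa$ be the residue field of $w$, and $I\subset S$ the inertia group of $w/v'$. The ramification is tame. Hence $g\mapsto g(\pi)/\pi$, for a uniformizer $\pi$, embeds $I$ equivariantly in $\kappa^\times$. In particular $I$ is cyclic. Also $I\subset H$, because $k'\subset\kappa$.

Let $\chi$ be the residue of $A$ at $v'$. Since $\Omega$ splits $A$, the character $|I|\chi$ becomes trivial over $\kappa$. It is therefore a character of $S/I$. Since $2^{j-1}\chi\ne0$, this character has order $|S/I|$. So $S/I$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4} and Theorem \ref{t1.3}]
Let $C$ be a cyclic subgroup of index two. Write $C=Z\times N$, where $Z$ is a $2$-group and $N$ has odd order. We identify $S$ with $G/N$, and put $Q=G/Z$.

An element outside $C$ acts on each Sylow subgroup of $N$ trivially or by inversion. Hence $Q$ satisfies Theorem \ref{t1.2}(3), and so does $G$ if $S$ is cyclic.

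\medskip
Step 1. We prove Theorem \ref{t1.4}(1). If $S$ is cyclic, use the implication (3)$\Rightarrow$(4) of Theorem \ref{t1.2}, which was proved over every field.

Assume that $S$ is not cyclic, so that $Z\ne1$. If $\fn{char}k\ne2$, then $S=Z\times\langle\tau\rangle$ with $\tau^2=1$, and $\zeta_{|Z|}\in k$. So $S$ satisfies (a) or (b) of Theorem \ref{t5.2}. In both cases all composition factors of $k[S]$ have dimension one.

If $N=1$, then $k(R^{ab})^G$ is $k$-rational by Lemma \ref{l4.1} and Theorem \ref{t5.2}. So is $k(G)$, by Theorem \ref{t2.2}(2). The assertion follows by comparing transcendence degrees.

Suppose that $N\ne1$. By Lemma \ref{l4.1}, Theorem \ref{t3.2} and Proposition \ref{p4.2}, there is $j\ge2$ such that
\begin{equation}\label{e4}
\begin{aligned}
k(R^{ab})&\simeq_Gk(L(S)\oplus\Z[Q])\langle j+h\rangle,\\
k(\Z[G])&\simeq_Gk(\Z[S]\oplus\Z[Q])\langle j\rangle .
\end{aligned}
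\end{equation}
Put $K'=k(\Z[Q])^N$. This is an $S$-field on which $Z$ acts trivially, and $K'^{\,S}=k(Q)$. The fields of $G$-invariants in \eqref{e4} are rational over $K'(L(S))^S$ and $K'(\Z[S])^S$ respectively. Both of these are rational over $k(Q)$: the first by Theorem \ref{t5.2}, and the second by Theorem \ref{t2.2}(2). Hence $k(R^{ab})^G\simeq k(G)(t_1,\dots,t_h)$.

\medskip
Step 2. We prove Theorem \ref{t1.4}(2). Stable and retract rationality are preserved by extension of the ground field, so we may take $k$ algebraically closed. Apply Lemma \ref{l6.1} with $k'=k$. The roots of unity in $\kappa$ lie in $k$, and are fixed by $S$. So $I$ is central in $S$. As $S/I$ is cyclic, $S$ would be abelian.

\medskip
Step 3. For Theorem \ref{t1.4}(3), it remains to show that $k(G)$ is rational when $k$ is algebraically closed. Let $C'$ be the largest subgroup of $C$ whose order is invertible in $k$. All composition factors of $W_1=k[G/C']$ have dimension one. If $C'=1$, apply Theorem \ref{t2.2}(2).

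Otherwise let $W_2$ be the two-dimensional module induced from a character of $C$ which is faithful on $C'$. Then $W_1\oplus W_2$ is a faithful submodule of $k[G]$. By Theorem \ref{t2.2}, $k(G)$ is rational over $k(W_2)^G$. The latter is rational over $k(\mathbb P(W_2))^G$ by Theorem \ref{t2.2}(2), and L\"uroth's Theorem finishes the proof.

\medskip
Step 4. Let $G=D_n$ and $C=\langle\sigma\rangle$. Then $Q=D_m$. The group $S$ is $C_2$ if $e=0$, it is $C_2\times C_2$ if $e=1$, and it is non-abelian if $e\ge2$. So Theorem \ref{t1.3} follows from Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
Put $G=D_n$, $Z=\langle\sigma^m\rangle$ and $N=\langle\sigma^{2^e}\rangle$. Let $H$ be the kernel of the action on $k'$.

\medskip
Step 1. Suppose that $k'(R^{ab})^G$ is stably or retract $k$-rational. We prove $(*)$.

Take $S$ and $I$ as in Lemma \ref{l6.1}. If $4\mid[k':k]$, then $H\subset\langle\sigma^2\rangle$. Then $S/I$ maps onto $G/\langle\sigma^2\rangle\simeq C_2\times C_2$, which contradicts (i). So $4\nmid[k':k]$. This proves $(*)$ for $e=1$.

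Let $e\ge2$. The only cyclic normal subgroup of $S$ with cyclic quotient is $Z$. So $I=Z\subset H$. Every abelian subextension of $k'/k$ is then fixed by $\sigma^2$ and by $\sigma^m$, and hence by $\sigma$.

Put $\zeta=\zeta_{2^e}$, and let $\delta\in\fn{Gal}(k'(\zeta)/k)$ be any extension of $\tau|_{k'}$. The field $k_1=k(\zeta)^{\delta}$ meets $k'$ in $k$, since the intersection is fixed by $\sigma$ and $\tau$. We may therefore apply Lemma \ref{l6.1} to $k'k_1/k_1$. Again $I=Z$, and by (ii) some $k_1$-automorphism inverts $\zeta$.

Thus $-1$ is a power of the image of $\delta$ in the $2$-group $(\Z/2^e\Z)^\times$. As $-1$ is not a square there, $\delta(\zeta)=\zeta^{-1}$. This holds for every extension $\delta$ of $\tau|_{k'}$. Hence $\zeta\in k'$ and $\tau(\zeta)=\zeta^{-1}$. Also $\sigma(\zeta)=\zeta$, because $k(\zeta)/k$ is abelian.

\medskip
Step 2. From now on assume $(*)$, $\fn{char}k\nmid m$ and $\zeta_m+\zeta_m^{-1}\in k$. Put $S=G/N$, $k''=k'^{\,N}$ and $\Omega=k'(L(S))\langle1\rangle$. Then $[k'':k]\le2$ and $\Omega^G=k''(L(S))^S(t_1)$. We claim that $\Omega^G$ is $k$-rational.

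If $e\ge2$, then $k''=k(\zeta)$, and Theorem \ref{t5.2}(b) applies with $r=-1$. If $e=1$, some subgroup of order two in $S\simeq C_2\times C_2$ acts trivially on $k''$. By Lemma \ref{l4.1} with $d=2$, the $S$-field $k(L(S))\langle1\rangle$ does not depend on the cyclic subgroup used to define $L(S)$. So we may use this subgroup, and Theorem \ref{t5.2}(b) applies with $\zeta=-1$.

If $m=1$, Lemma \ref{l4.1} completes the proof.

\medskip
Step 3. Let $m\ge3$. The regular module $k[D_m]$ contains a faithful two-dimensional submodule $W$. The first line of \eqref{e4} holds over every field. Together with Theorem \ref{t2.2}(1), it shows that $k'(R^{ab})^G$ is rational over $\Omega(W)^G$.

Let $S_0$ be a Sylow $2$-subgroup of $G$. It acts on $W$ through a reflection, so $W$ has a basis $y,y'$ in which $y$ is an eigenvector of $S_0$. Put $x=y'/y$. By Theorem \ref{t2.2}(2), $\Omega(W)^G$ is rational over $\Omega(x)^G$.

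By L\"uroth's Theorem and Galois descent, $\Omega(x)^G$ is the function field of a smooth conic over $\Omega^G$. The group $S_0$ acts on $x$ by affine maps, so $\Omega(x)^{S_0}$ is rational over $\Omega^{S_0}$. Hence the conic has a point over $\Omega^{S_0}$, which has odd degree over $\Omega^G$. The conic is therefore rational over $\Omega^G$, and Step 2 finishes the proof.
\end{proof}

\begin{remark}
The following cases are not decided here. Theorem \ref{t1.4} leaves open the groups with $S\simeq C_2\times C_{2^e}$, $e\ge2$, over fields of characteristic $\ne2$ which do not contain $\zeta_{2^e}$; no dihedral group is among them. Theorem \ref{t1.5} is proved only in characteristic $\ne2$. Finally, Theorem \ref{t1.2} settles the torus problem for all finite groups, but we do not obtain such a classification for the fields $k(R^{ab})^G$.
\end{remark}

\end{document}
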